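\documentclass{amsart}
\usepackage{amscd, amssymb}

\def\cE{\mathcal E}
\def\cO{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bbHz}{\mathbb H_{\mathrm{zar}}}
\newcommand{\Aff}{\mathrm{Aff}/\Q}
\def\Spec{\operatorname{Spec}}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Bthm}[equation]{Bott's Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{subremark}{Remark}[equation]

\begin{document}

\title[Classifying spaces and the Chern character]
{Classifying spaces and the Chern character to negative cyclic homology}
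\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti\~nas, Haesemeyer and Weibel proved that, in characteristic zero,
the Chern character to negative cyclic homology respects Adams operations.
We give a short proof, based on the fact that on the classifying space
of a torus both operations come from the $k$th power map.
\end{abstract}

\maketitle

\section*{Introduction}

The $K$-theory and the negative cyclic homology of a commutative
$\Q$-algebra both carry Adams operations $\psi^k$. The first are made from
exterior powers of representations \cite{Kratzer, Soule}, the second from
permutations of Hochschild chains \cite[4.5]{Loday}. Whether the Chern
character intertwines them was a question going back to Loday
(see \cite[0.4.1]{GW94}). It was settled by Corti\~nas, Haesemeyer and
Weibel in \cite{CHW}, and the purpose of this paper is to give a short
proof of their theorem.

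\begin{thm}\label{main-intro}
Let $X$ be the spectrum of an arbitrary commutative $\Q$-algebra, or a
noetherian $\Q$-scheme of finite Krull dimension. Then for all $n\in\Z$,
$k\ge1$ and $x\in K_n(X)$ we have
\[ \psi^k ch(x)=k\,ch(\psi^kx)\quad\text{in } HN_n(X). \]
Hence $ch$ maps $K_n^{(i)}(X)$ into $HN_n^{(i)}(X)$.
\end{thm}

This contains Theorems 0.1 and 7.1 and Corollary 7.2 of \cite{CHW}, where
the schemes are essentially of finite type over a field. We follow the
normalization used there: $K_n^{(i)}$ is the $k^i$-eigenspace of $\psi^k$ on
$K_n\otimes\Q$, and $HN_n^{(i)}$ is its $k^{i+1}$-eigenspace on $HN_n$
(for $k\ge2$).

\begin{ex}\label{ex:Gm}
The whole mechanism can be seen on the universal line bundle $L$ over
$B\Gm$. By Corollary \ref{cor:HNBG} below, $HN_0(B\Gm)=\Q[[c]]$, and $\psi^k$
sends a power series $f(c)$ to $kf(kc)$. Write $ch(L)=f(c)$. The bundle
$\psi^kL=L^{\otimes k}$ is the pullback of $L$ along $t\mapsto t^k$, a map
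which multiplies $c$ by $k$. Thus $ch(\psi^kL)=f(kc)$, and the formula holds
for $L$. There is no need to know what $f$ is.
\end{ex}

Before \cite{CHW}, the compatibility was known for nilpotent ideals
(Cathelineau \cite{C91}), for periodic cyclic homology (Weibel \cite{W93})
and for Hochschild homology (Kantorovitz \cite{Kwz}). The proof in \cite{CHW}
reduces to Cathelineau's case by means of infinitesimal cohomology. It requires
a pro-version of the Hochschild-Kostant-Rosenberg theorem, Goodwillie's theorem
\cite{G86}, a comparison of two relative characters \cite{CW}, and a
space-level form of Cathelineau's theorem. More recently, Elmanto and Morrow
obtained a filtered form of the compatibility (see the proof of
\cite[Theorem 4.14]{EM}), as part of a theory built on motivic homotopy theory
and cdh descent. The earlier work closest in method to this paper is that of
Gillet and Soul\'e \cite[3.2.2 and 6.1]{GS99}; as noted in \cite{CHW}, it
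yields an analogous statement by way of the universal total Chern class.

Like Gillet and Soul\'e, and following Gillet \cite{Gillet}, we work with
universal classes on $BGL_r$, and we use the classical splitting principle.
Our point is that these ideas apply directly to $ch$, using nothing about it
except that it is a map of presheaves of spectra. No Chern classes are
constructed, and $ch$ is never compared with another character. The
singularities of $X$ play no role, because $BGL_r$ is made of smooth affine
schemes. For $n\ge1$, the only results needed beyond the construction of
the objects in the statement are the classical Hochschild-Kostant-Rosenberg
theorem and a calculation of Bott \cite{Bott}, whose short proof we include.
In particular Cathelineau's theorem becomes a consequence
(Remark \ref{rem:cath}).

Section \ref{sec:univ} recalls how the operations on $K$-theory arise from
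representations. In section \ref{sec:bott} we compute $HN_0(BG)$ and
$HN_1(BG)$, and in section \ref{sec:main} we restrict to the torus and prove
the theorem. The passage to $n\le0$ is the downward induction of
\cite[7.2]{CHW}; the property of $ch(t)$ on which it depends is checked in
Appendix \ref{app:A}.

\medskip
\noindent{\bf Notation.}
Algebras are commutative $\Q$-algebras, and $\Aff$ is the category of their
spectra (with a large bound on cardinality). The integer $k\ge1$ is fixed.
Differential forms and cyclic homology are taken over $\Q$. This loses nothing,
since the character over a larger ground field $F$ factors through the map
$HN(/\Q)\to HN(/F)$, which commutes with $\psi^k$.

A complex $C$ is regarded as a spectrum with $\pi_nC=H^{-n}C$, and
$C[p]^q=C^{p+q}$. We write $K$ for non-connective $K$-theory. As in \cite{CHW},
the Chern character is a map $ch:K\to HN$ of presheaves of spectra;
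see \cite{McC, chsw}. For a noetherian scheme $X$ of finite dimension
we have $K(X)\simeq\bbHz(X,K)$ by \cite[10.3]{TT} and $HN(X)=\bbHz(X,HN)$ by
definition \cite{WHC, chsw}. Here $\bbHz$ is Zariski hypercohomology, which
depends only on the restriction of a presheaf to $\Aff$.

\section{Universal classes}\label{sec:univ}

Let $\cE$ be a presheaf of spectra and $Y$ a simplicial presheaf on $\Aff$.
We work up to objectwise weak equivalence; no Grothendieck topology is
involved. Write $\cE(Y)$ for the derived mapping spectrum from
$\Sigma^\infty Y_+$ to $\cE$, and $\cE_n(Y)$ for $\pi_n\cE(Y)$.
Thus $\cE_0(Y)$ is the group of homotopy classes of maps $Y\to\Omega^\infty\cE$.
If $Y$ is pointed, the pointed homotopy classes form the subgroup of elements
which vanish at the base point.

The functor $Y\mapsto\cE(Y)$ agrees with $\cE$ on affine schemes, by Yoneda's
lemma, and it turns homotopy colimits into homotopy limits. If $G$ is an affine
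algebraic group over $\Q$, the nerve $BG:\Spec A\mapsto BG(A)$ is the simplicial
affine scheme $[q]\mapsto G^q$, so
\begin{equation}\label{eq:holim}
\cE(BG)\simeq\holim_{[q]\in\Delta}\cE(G^q).
\end{equation}
Let $BGL^+$ be a functorial plus construction on $BGL=\bigcup_{r\ge0}BGL_r$.
The map $BGL\to BGL^+$ is an objectwise homology isomorphism, so it becomes an
equivalence on suspension spectra. Therefore
$\cE(BGL^+)\simeq\holim_r\cE(BGL_r)$, and we have the Milnor sequence
\begin{equation}\label{eq:milnor}
0\to{\varprojlim_r}^1\,\cE_1(BGL_r)\to\cE_0(BGL^+)\to
\varprojlim_r\cE_0(BGL_r)\to0.
\end{equation}

From now on, $G$ denotes either $GL_r$ or its diagonal torus $T$, over $\Q$.
The algebraic representations of $G$ are completely reducible; let $R(G)$ be
the representation ring. A representation $\rho:G\to GL_m$ gives a map
$BG\to BGL_m\to\Omega^\infty K$. Isomorphic representations give homotopic
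maps, and direct sum corresponds to addition. We obtain additive maps
\begin{equation}\label{eq:RG}
R(G)\longrightarrow K_0(BG)\overset{ch}{\longrightarrow}HN_0(BG),
\end{equation}
natural for homomorphisms of algebraic groups. The images of $v\in R(G)$ will
be written $[v]$ and $ch(v)$.

Let $v_r\in R(GL_r)$ be the standard representation minus $r$. Since $v_{r+1}$
restricts to $v_r$, the elements $\psi^kv_r\in R(GL_r)$ are compatible as $r$
varies. By \eqref{eq:milnor} there is a map
\[ \xi_k:BGL^+\to\Omega^\infty K \]
whose restriction to each $BGL_r$ is $[\psi^kv_r]$. It is pointed because
$v_0=0$. For $\xi_1$ we take the canonical map, which identifies $BGL^+$ with
the base point component of $\Omega^\infty K$.

We can now recall the usual definition of the Adams operations. See
\cite{Kratzer} for rings and \cite{Soule}, \cite[\S4]{GS99} for schemes;
this way of presenting it is also used in \cite[\S4]{BEM}.

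\begin{defn}\label{def:psi}
Let $X$ be as in Theorem \ref{main-intro}, and $n\ge1$. Write $BGL^+(X)$ for
$BGL(A)^+$ if $X=\Spec A$, and for $\bbHz(X,BGL^+)$ otherwise. Since $\xi_1$ is
an objectwise equivalence on loop spaces, it induces an isomorphism
$\pi_nBGL^+(X)\cong K_n(X)$. The operation $\psi^k$ on $K_n(X)$ is given by
\[ \psi^k(\xi_{1*}z)=\xi_{k*}z,\qquad z\in\pi_nBGL^+(X). \]
\end{defn}

\begin{subremark}
The choice of $\xi_k$ is immaterial. Indeed, for $X=\Spec A$ the element
$\xi_{k*}z$ depends only on the image of $z$ in the stable homotopy group
$\pi_n^sBGL(A)^+=\varinjlim_r\pi_n^sBGL_r(A)$, and so only on the restrictions
of $\xi_k$ to the $BGL_r$. The same argument applies when $X$ is noetherian of
finite dimension, because $\bbHz(X,-)$ then commutes with filtered colimits.
\end{subremark}

\section{Negative cyclic homology of classifying spaces}\label{sec:bott}

Recall from \cite[4.5, 4.6 and 5.1.20]{Loday} that the normalized mixed complex
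$(C,b,B)$ of an algebra has a natural decomposition by weight,
$C=\bigoplus_{p\ge0}C^{(p)}$. The operator $b$ preserves weights and $B$ raises
them by one. With $u$ of homological degree $-2$, the negative cyclic complex
$HN=(C[[u]],b+uB)$ therefore splits as
\[
HN=\prod_{i\in\Z}HN^{(i)},\qquad HN^{(i)}=\prod_{j\ge0}C^{(i+j)}u^j.
\]
The operation $\psi^k$ is the chain map which is multiplication by $k^{i+1}$
on $HN^{(i)}$.

The formula $e(a_0,\dots,a_m)=a_0\,da_1\cdots da_m/m!$ defines a map of mixed
complexes $e:(C,b,B)\to(\Omega,0,d)$. On $C_m$ it factors through
antisymmetrization, which is the projection onto $C_m^{(m)}$. Thus $e$ preserves
weights if $\Omega^m$ is given weight $m$. The Hochschild-Kostant-Rosenberg
theorem says that $e$ is a quasi-isomorphism for smooth algebras
\cite[9.4.7 and 9.8.12]{WHA}. Hence for $U$ smooth and affine over $\Q$ we have
natural quasi-isomorphisms
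\begin{equation}\label{eq:hkr}
HN^{(i)}(U)\overset{\simeq}{\longrightarrow}\Omega^{\ge i}(U)[2i].
\end{equation}

Write $H^*(BG,\Omega^p)$ for the cohomology of the cosimplicial vector space
$[q]\mapsto\Omega^p(G^q)$, and $\g$ for the Lie algebra of $G$. The next result
is due to Bott \cite{Bott}. The proof is a version of the standard one;
compare \cite{Totaro}, where any base ring is allowed.

\begin{Bthm}\label{thm:bott}
We have $H^q(BG,\Omega^p)=0$ for $q\ne p$. The group $H^p(BG,\Omega^p)$ is
isomorphic, naturally in $G$, to the space $S^p(\g^*)^G$ of invariant
homogeneous polynomials of degree $p$ on $\g$.
\end{Bthm}

\begin{proof}
Let $E$ be the simplicial scheme with $E_q=G^{q+1}$, whose faces and
degeneracies omit and repeat coordinates. Then $BG$ is the quotient of $E$ by
the diagonal action of $G$ on the right, and each $E_q\to G^q$ is a trivial
$G$-torsor. So forms on $G^q$ are the same as invariant forms on $E_q$ which
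are horizontal, that is, killed by contraction with the vector fields of
the action.

Left invariant forms identify $\Omega^1(E_q)$ with
$\cO(E_q)\otimes(\g^*)^{q+1}$, and the vector fields of the action are the left
invariant fields $(\eta,\dots,\eta)$, $\eta\in\g$. This gives an isomorphism
of cosimplicial vector spaces
\[
\Omega^p(G^q)\cong\bigl(\cO(E_q)\otimes\Lambda^pW^q\bigr)^G,\qquad
W^q=\bigl\{(\alpha_0,\dots,\alpha_q)\in(\g^*)^{q+1}:
\textstyle\sum\alpha_j=0\bigr\}.
\]

Inserting $1\in G$ as a first coordinate contracts $E$, so the cohomology of
$\cO(E)$ is $\Q$, in degree $0$. The $j$th codegeneracy of $W$ adds $\alpha_j$
to $\alpha_{j+1}$, so its kernel consists of the tuples with entries
$\alpha,-\alpha$ in places $j,j+1$ and zero elsewhere. For $q\ge2$ the first
two of these kernels meet in zero, and $W^0=0$. Thus the normalized complex of
$W$ is just $\g^*$, in degree $1$.

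By the Eilenberg-Zilber theorem and the K\"unneth formula, the cohomology of
$\cO(E)\otimes W^{\otimes p}$ is the $G$-module $(\g^*)^{\otimes p}$,
in degree $p$. Since each factor $\g^*$ has degree one, a permutation of the
factors $W$ acts on it by the same permutation multiplied by its sign.
Taking the summand on which the symmetric group acts by the sign character,
we find that the cohomology of $\cO(E)\otimes\Lambda^pW$ is $S^p(\g^*)$, in
degree $p$. Finally, taking $G$-invariants is exact, by complete reducibility.
Every step is natural in $G$, because a homomorphism pulls back left invariant
forms by the transpose of its differential.
\end{proof}

\begin{cor}\label{cor:HNBG}
We have $HN_1(BG)=0$, and there is a natural isomorphism
\[ HN_0(BG)\cong\prod\nolimits_{i\ge0}S^i(\g^*)^G \]
under which $\psi^k$ is multiplication by $k^{i+1}$ on the $i$th factor.
\end{cor}

\begin{proof}
Homotopy limits commute with products, so $HN_n(BG)=\prod_iHN_n^{(i)}(BG)$.
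By \eqref{eq:holim} and \eqref{eq:hkr}, $HN_n^{(i)}(BG)$ is the cohomology in
total degree $2i-n$ of the first quadrant double complex formed by the
$\Omega^p(G^q)$ with $p\ge i$. By Theorem \ref{thm:bott}, the cohomology of
the $p$th column is $S^p(\g^*)^G$, in total degree $2p$. These degrees are even
and distinct, so the spectral sequence degenerates. In degree $2i-1$ we get
zero. In degree $2i$ we get $S^i(\g^*)^G$ if $i\ge0$, and zero if $i<0$.
\end{proof}

\section{Restriction to the torus}\label{sec:main}

We prove the formula of Theorem \ref{main-intro} first for representations,
then for $n\ge1$, and finally for all $n$.

\begin{prop}\label{prop:rep}
For every $v\in R(GL_r)$ we have $\psi^kch(v)=k\,ch(\psi^kv)$ in $HN_0(BGL_r)$.
\end{prop}

\begin{proof}
An invariant polynomial on $\mathfrak{gl}_r$ is determined by its restriction
to the diagonal matrices, since diagonalizable matrices are Zariski dense over
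$\overline\Q$. By Corollary \ref{cor:HNBG}, the restriction
$HN_0(BGL_r)\to HN_0(BT)$ is therefore injective. Restriction commutes with
$ch$ and with both operations $\psi^k$, so it suffices to prove the formula
for $v\in R(T)$.

Let $\phi:T\to T$ be the homomorphism $t\mapsto t^k$. On $R(T)$ we have
$\psi^k=\phi^*$, because $R(T)$ is spanned by characters $\chi$ and both maps
send $\chi$ to $\chi^k$. On $HN_0(BT)$ we have $\psi^k=k\,\phi^*$ by Corollary
\ref{cor:HNBG}, because the differential of $\phi$ is multiplication by $k$,
which multiplies a polynomial of degree $i$ by $k^i$. Since \eqref{eq:RG} is
natural,
\[
\psi^kch(v)=k\,\phi^*ch(v)=k\,ch(\phi^*v)=k\,ch(\psi^kv).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:space}
The following diagram of pointed simplicial presheaves on $\Aff$ commutes
up to homotopy.
\[
\begin{CD}
BGL^+ @>{ch\,\circ\,\xi_1}>> \Omega^\infty HN\\
@V{\xi_k}VV @VV{\psi^k}V\\
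\Omega^\infty K @>{k\cdot ch}>> \Omega^\infty HN
\end{CD}
\]
Consequently, Theorem \ref{main-intro} holds for $n\ge1$.
\end{thm}

\begin{proof}
The two composites are elements of $HN_0(BGL^+)$. Their restrictions to $BGL_r$
are $\psi^kch(v_r)$ and $k\,ch(\psi^kv_r)$, which agree by Proposition
\ref{prop:rep}. The $\varprojlim^1$ term in \eqref{eq:milnor} vanishes, because
$HN_1(BGL_r)=0$ by Corollary \ref{cor:HNBG}. Hence the two composites are equal.

Now evaluate the diagram at $X$ if $X$ is affine, and apply $\bbHz(X,-)$ to it
otherwise. By Definition \ref{def:psi}, each $x\in K_n(X)$ with $n\ge1$ has the
form $\xi_{1*}z$, and then $\psi^kx=\xi_{k*}z$. The two images of $z$ in
$HN_n(X)$ are $\psi^kch(x)$ and $k\,ch(\psi^kx)$.
\end{proof}

For $n\le0$ we use the product with the unit $t$ of $\Q[t,t^{-1}]$. Since $HN_*$
is a $\Q$-vector space, we may tensor the $K$-groups with $\Q$. If $x\in K_n(X)$
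and $n\le0$, the element $\{x,t\}$ of $K_{n+1}(X\times\Gm)$ satisfies
\begin{equation}\label{eq:bass}
\psi^k\{x,t\}=k\{\psi^kx,t\}\qquad\text{and}\qquad
ch\{x,t\}=ch(x)\cdot ch(t).
\end{equation}
For $n=0$ the first formula holds because $\psi^k$ is multiplicative and
$\psi^kt=kt$ \cite{Kratzer, GS99}. For $n<0$ it is the formula by which $\psi^k$
is defined, $x\mapsto\{x,t\}$ being Bass' split injection. The second formula
is the multiplicativity of the Chern character \cite[\S5]{HJ}, \cite{McC};
for $n<0$ it is built into the extension of $ch$ to negative degrees.

\begin{proof}[Proof of Theorem \ref{main-intro}]
Let $n\le0$, and suppose that the formula holds in degree $n+1$ for all $X$;
for $n=0$ this is Theorem \ref{thm:space}. Set $\mu(y)=y\cdot ch(t)$.
By Lemma \ref{lem:mu}, $\mu$ is injective and $\psi^k\mu=k\,\mu\psi^k$.
For $x\in K_n(X)$, the hypothesis for $X\times\Gm$ and \eqref{eq:bass} give
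\[
k\,\mu\bigl(\psi^kch(x)\bigr)=\psi^kch\{x,t\}=k\,ch\bigl(\psi^k\{x,t\}\bigr)
=k^2\mu\bigl(ch(\psi^kx)\bigr).
\]
Cancelling $k\mu$ yields the formula in degree $n$, and so by induction in
every degree. In particular, if $\psi^kx=k^ix$ then $\psi^kch(x)=k^{i+1}ch(x)$,
which is the last assertion of the theorem.
\end{proof}

\begin{rem}\label{rem:cath}
Because Theorem \ref{thm:space} concerns presheaves, it passes to homotopy
fibers. So the same formula holds for $ch:K_n(A,I)\to HN_n(A,I)$, for every
ideal $I$ and all $n\ge1$. When $I$ is nilpotent, Goodwillie \cite{G86} showed
that this map and $B:HC_{n-1}(A,I)\to HN_n(A,I)$ are rational isomorphisms.
As $B$ raises weights by one, we recover Cathelineau's isomorphism
$K_n^{(i)}(A,I)\cong HC_{n-1}^{(i-1)}(A,I)$. (He used Goodwillie's other
character, which agrees with $ch$ by \cite{CW}.)
\end{rem}

\appendix
\section{Multiplication by $ch(t)$}\label{app:A}

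The following fact is used in \cite[7.2]{CHW}, and above only for $n\le0$.
We include a direct verification.

\begin{lem}\label{lem:mu}
For $X$ as in Theorem \ref{main-intro}, the map
$\mu:HN_n(X)\to HN_{n+1}(X\times\Gm)$ given by $\mu(y)=y\cdot ch(t)$ is
injective, and $\psi^k\mu=k\,\mu\psi^k$.
\end{lem}

\begin{proof}
Set $\Lambda=\Q[t,t^{-1}]$, and represent $ch(t)$ by a cycle $z=\sum z_ju^j$
with $z_j\in C_{2j+1}(\Lambda)$. The Dennis trace of $t$ is $dt/t$ and
$\Omega^2_\Lambda=0$, so $e(z)=dt/t$. For any algebra $A$, $\mu$ is induced by
the natural map
\[
HN(A)\to HN(A\otimes\Lambda)[-1],\qquad y\mapsto sh(y,z)+u\,sh'(y,z),
\]
where $sh$ and $sh'$ are the shuffle and cyclic shuffle products
\cite[4.3 and 5.1.13]{Loday}. Counting shuffles gives
$e(sh(y,z))=e(y)\wedge e(z)$. Each term of $sh'(y,z_j)$ has the form
$(1,c_1,\dots,c_m)$ with $2j+2$ of the $c_l$ in $\Lambda$, so it is killed by
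$e$, again because $\Omega^2_\Lambda=0$. Thus $e(\mu y)=e(y)\wedge dt/t$ at the
level of chains.

Let $P_\bullet\to A$ be the functorial simplicial resolution by polynomial
algebras. These are filtered colimits of smooth algebras, so on total
complexes we have natural, weight-preserving quasi-isomorphisms of mixed
complexes
\[
C(A)\longleftarrow C(P_\bullet)\overset{e}{\longrightarrow}\Omega_{P_\bullet}.
\]
The same holds for the resolution $P_\bullet\otimes\Lambda\to A\otimes\Lambda$.
They identify $\mu$ with the map of negative cyclic complexes induced by
\[
\Omega_{P_\bullet}\to\Omega_{P_\bullet\otimes\Lambda},\qquad
\omega\mapsto\omega\wedge dt/t.
\]
This map raises weights by one. It also has a natural left inverse which
commutes with $d$, namely the residue
$\sum_mt^m(\alpha_m+\beta_m\wedge dt/t)\mapsto\beta_0$.
This proves both assertions for $X=\Spec A$.

All of these maps are natural in $A$. The remaining case therefore follows on
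applying $\bbHz(X,-)$, which by Zariski descent \cite{WHC}, \cite[2.9]{chsw}
takes the presheaf $A\mapsto HN(A\otimes\Lambda)$ to $HN(X\times\Gm)$.
\end{proof}

\end{document}
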